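# Scheduling Cluster Synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the units of a network have a bounded stability region, each cluster is synchronous only within a window of coupling strengths. Existing controllers based on spectral blocks open and close the windows of $M$ clusters in one common order, and they rely on an approximation that ignores the input a cluster receives. We remove both restrictions. We determine exactly which windows, and which orderings of the $2M$ entry and exit events, can be imposed. For clusters of at least three nodes all $(2M)!/2^M$ orderings are attainable. This takes at most $M-1$ links inside the clusters when the blocks already exist and some node lies outside them, and the number is optimal. We then give a controller for which the prescribed transitions provably occur in the full nonlinear network, whatever the state of the other nodes. For Stuart–Landau and Lorenz units the hypotheses are verified analytically.

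---

Many neural, optical and technological networks operate in states where groups of units move in unison while the system as a whole does not [1–3]. Bayani et al. [4] related such clusters to spectral blocks, which are sets of Laplacian eigenvectors localized on a group of nodes. They used these blocks to predict the order in which clusters appear as the coupling grows. Building on this and on the control of symmetries [5], Tomaselli et al. [6] designed controllers that create spectral blocks, make them synchronizable, and set the order of their transitions.

Two problems remain. First, Ref. [6] works out only the case in which clusters leave synchrony in the order in which they entered it, and it only sketches why a controller exists. Second, its thresholds are computed as if a cluster moved like an isolated unit, although the rest of the network drives it. Related work does not close these gaps. Hart et al. [7] rewire a cluster internally to improve its synchronizability, and Forrow et al. [8] build networks with a prescribed Laplacian spectrum, but neither treats the ordering of transitions in a given network. Weak coupling between clusters is known to give rigorous stability for Kuramoto oscillators [9, 10], where there is no exit threshold to place. Here we address both problems with controllers of the form used in Ref. [6]. All results are analytical, and the proofs are in the Supplemental Materials (SM).

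We consider $N$ identical units,

$$\dot{\mathbf x}_i=\mathbf f(\mathbf x_i)+d\sum_{j=1}^N (a_{ij}+w_{ij})\big(\mathbf h(\mathbf x_j)-\mathbf h(\mathbf x_i)\big),\tag{1}$$

where $\mathbf f,\mathbf h$ are $C^2$, $d>0$, and $A=\{a_{ij}\}$ describes a connected, undirected, weighted graph. The controller $W=\{w_{ij}\}$ is symmetric, independent of $d$, and such that $A'=A+W\ge0$. We fix $M\ge2$ disjoint clusters $C_l$ of sizes $N_l\ge2$. The remaining nodes, if any, form the bulk.

We call $W$ *admissible* if $A'$ is connected and each cluster carries a spectral block, that is, $a'_{ik}=a'_{jk}$ for all $i,j\in C_l$ and $k\notin C_l$ [4]. We call it *additive* if, moreover, $W\ge0$.

Let $\mathcal L_l$ be the Laplacian of the subgraph on $C_l$, and let $s_l$ be the total weight from one of its nodes to the outside. Primes denote these quantities after control. Suppose the Master Stability Function (MSF) [11] is of type III, so that it is negative on an interval $(\nu_1^*,\nu_2^*)$ with $\nu_1^*>0$. The window $(d_l^-,d_l^+)$ predicted in Refs. [4, 6] is

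$$d_l^-=\frac{\nu_1^*}{\alpha_l},\quad d_l^+=\frac{\nu_2^*}{\beta_l},\qquad \alpha_l=\lambda_2(\mathcal L'_l)+s'_l,\quad \beta_l=\lambda_{N_l}(\mathcal L'_l)+s'_l .\tag{2}$$

We write $R=\nu_2^*/\nu_1^*$. A *schedule* is a strict ordering of the $2M$ thresholds in which $d_l^-<d_l^+$ for every $l$. It fixes the entry order $\mathcal I$, the exit order $\mathcal D$, and the way they interleave. There are $(2M)!/2^M$ schedules.

We treat three tasks: finding which schedules are attainable, finding how many links inside the clusters they require, and enforcing them in the nonlinear system. The first two are posed for the thresholds (2), as in Ref. [6]. The third uses no approximation.

For the first task, we begin with the ordering controllers of Ref. [6]. These change no link inside a cluster, so they preserve the widths $\Delta_l=\lambda_{N_l}(\mathcal L_l)-\lambda_2(\mathcal L_l)$.

**Theorem 1.** *Let the clusters carry spectral blocks in $A$. Admissible controllers that change no link inside a cluster attain at most*

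$$P_M=M!\,[z^M]\exp\Big(\sum_{k\ge1}\frac{1}{k+1}\binom{2k}{k}\frac{z^k}{k}\Big)\le4^{M-1}M!\tag{3}$$

*of the $(M!)^2$ pairs $(\mathcal I,\mathcal D)$. They attain exactly $P_M$ pairs if the bulk is nonempty and the widths are generic.*

For $M=2,3,4,5$ this gives 3 pairs out of 4, 17 out of 36, 149 out of 576, and 1809 out of 14400. The fraction tends to zero faster than exponentially. Internal links remove the obstruction.

**Theorem 2.** *Let the network and the clusters be arbitrary.*

*(i) Nonempty windows $(d_l^-,d_l^+)$ are attained by an admissible controller if and only if*

$$d_l^+/d_l^-\le R\ \text{ for all } l,\ \text{ with equality when } N_l=2.\tag{4}$$

*An additive controller attains them up to a common scale factor.*

*(ii) A schedule is attainable if and only if it does not place the window of a two-node cluster inside another window. It is then attainable by an additive controller. In particular, every schedule is attainable if all $N_l\ge3$.*

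The second task has an answer that does not depend on the sizes of the clusters.

**Theorem 3.** *Let the clusters carry spectral blocks in $A$, with all $N_l\ge3$ and a nonempty bulk. Every schedule is attained by an additive controller with at most $M-1$ links inside the clusters, all its other links ending at one bulk node. Conversely, every such network has a schedule that no admissible controller attains with fewer than $M-1$ internal links.*

The third task is needed because Eq. (2) can fail qualitatively. Consider Stuart–Landau units, $z\in\mathbb C$, with

$$f(z)=(1+i\omega-|z|^2)z,\qquad h(z)=(-1+ib)z,\qquad \omega\ne0,\ b>1.\tag{5}$$

Their MSF is of type III, with $\nu_1^*=2/(1+b^2)$ and $\nu_2^*=1$. Join two clusters of equal size uniformly, with a strength $s$ larger than all their internal eigenvalues. Equation (2) predicts that both are desynchronized for $d>1/s$. Yet for every $d>0$ the network has a stable periodic orbit on which both clusters are synchronous (see SM).

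To state exact results, let $\mathcal A$ be a compact, invariant, asymptotically stable set of the isolated unit. Let $\Phi_\nu(t,\mathbf x)$ be the fundamental matrix of

$$\dot{\boldsymbol\zeta}=[D\mathbf f-\nu D\mathbf h]\,\boldsymbol\zeta\tag{6}$$

along the isolated orbit starting at $\mathbf x\in\mathcal A$. In the spirit of Ashwin, Buescu and Stewart [12], we use the worst-case MSF and its stability set,

$$\Lambda(\nu)=\lim_{t\to\infty}\frac1t\ln\max_{\mathbf x\in\mathcal A}\|\Phi_\nu(t,\mathbf x)\|,\qquad \mathcal U=\{\nu>0:\Lambda(\nu)<0\}.$$

Let $\mathcal V$ be the set of $\nu>0$ for which Eq. (6) has a positive exponent along some hyperbolic equilibrium or hyperbolic periodic orbit in $\mathcal A$. We say that the units are *strictly of type III* if $\mathcal U=(\nu_1^*,\nu_2^*)$ and $\mathcal V=(0,\nu_1^*)\cup(\nu_2^*,\infty)$. For a hyperbolic limit cycle this is the usual type III. For a chaotic attractor, $\nu_{1,2}^*$ are then the bubbling thresholds.

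We also need the outputs to remain bounded:

**(H)** There is a compact neighborhood $X$ of $\mathcal A$ such that solutions of Eq. (1) starting in $X^N$ exist for all $t\ge0$ and satisfy $|\mathbf h(\mathbf x_i(t))|\le h_{\max}$. The bound is uniform when the products $da'_{ij}\ge0$ range over a bounded set.

All initial states below lie in $X^N$. Let $\bar{\mathbf x}_l$ be the mean state of $C_l$, and let $\delta_l=(\sum_{i\in C_l}|\mathbf x_i-\bar{\mathbf x}_l|^2)^{1/2}$ be its synchronization error. We call $C_l$ *locked* at $d$ if there are $c,K,\gamma>0$ such that

$$\delta_l(t)\le Ke^{-\gamma t}\delta_l(0)\quad\text{whenever }\ \delta_l(0)\le c\ \text{ and }\ \operatorname{dist}(\bar{\mathbf x}_l(0),\mathcal A)\le c.\tag{7}$$

Nothing is required of the other nodes, which may be desynchronized.

**Theorem 4.** *Let the units be strictly of type III and satisfy (H). Take any network, any clusters, and any nonempty windows obeying Eq. (4). Let $r_0>0$, and let $J\subset(0,\infty)$ be a compact set containing none of the thresholds. Then there are an admissible controller and $\eta>0$ such that, for every $d\in J$ and every $l$:*

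*(a) If $d\in(d_l^-,d_l^+)$, then $C_l$ is locked.*

*(b) Otherwise $C_l$ is not locked. Moreover, for every initial state of the other nodes, there are initial states of $C_l$, with mean within $r_0$ of $\mathcal A$ and arbitrarily small error, whose error grows to $\eta$. If $\mathcal A$ is a limit cycle, such states lie arbitrarily close to every synchronous state of $C_l$ near the cycle.*

*An additive controller gives the same conclusions after a common rescaling of $d$.*

Every schedule allowed by Theorem 2 therefore occurs in the nonlinear network, with each transition confined to an interval as short as we wish. The controller can also be sparse. Suppose that only the schedule is prescribed and that all $N_l\ge3$. Beyond the links that create the blocks, the additive controller then needs at most $\lceil q(N_l-1)\rceil$ links in $C_l$, for any

$$q>\Big(\frac{\sqrt R+1}{\sqrt R-1}\Big)^2.\tag{8}$$

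Strict type III is hard to verify for a chaotic flow. The last result needs much less.

**Theorem 5.** *Assume (H), and let $\mathcal U$ be nonempty with $\inf\mathcal U>0$ and $\sup\mathcal U<\infty$. For any network, any clusters with all $N_l\ge3$, and any schedule, there is an additive controller with the following property. Each set $S_l=\{d: C_l\text{ is locked at }d\}$ is nonempty, and the $2M$ numbers $\inf S_l$, $\sup S_l$ are ordered as the schedule prescribes.*

As examples, the units (5) satisfy the hypotheses of Theorem 4. The Lorenz units of Ref. [6],

$$\mathbf f=\big(10(y-x),\ x(28-z)-y,\ xy-2z\big),\qquad \mathbf h=(y,0,0),\tag{9}$$

satisfy (H). Taking $\mathcal A$ to be their global attractor, we prove

$$\Big(\frac{135}{14},\frac{145}{14}\Big)\subseteq\mathcal U\subseteq\Big[\frac{135}{14},\frac{270}{13}\Big].\tag{10}$$

Theorem 5 therefore holds for Lorenz networks with no numerical input.

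To conclude, the entry and the exit of each cluster can be controlled separately, subject only to Eq. (4), and this control can be certified for the nonlinear dynamics. The guarantees have limits. They are local in the state of the cluster, and they make internal links dominate external ones by a factor that we do not estimate. For chaotic units they concern worst-case thresholds, whose window can be narrower than that of a typical trajectory. Theorem 5 orders the first entries and last exits, but does not exclude gaps between them. Finally, the count $M-1$ in Theorem 3 is established for the thresholds (2) only.

# Supplemental Materials

## Mathematical preliminaries

*Notation.* Norms are Euclidean, and Laplacian eigenvalues are listed in increasing order. The symbol $[z^M]$ extracts a coefficient of a power series.

*Spectral blocks.* Let a cluster of $n$ nodes carry a spectral block, with internal Laplacian $\mathcal L$ and external strength $s$. Let $\mathbf v_2,\dots,\mathbf v_n$ be orthonormal eigenvectors of $\mathcal L$ orthogonal to the constant vector. Padded with zeros, they are eigenvectors of the full Laplacian, with the *transverse eigenvalues* $\lambda_k(\mathcal L)+s$.

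**Lemma 1.** *Let $\mathcal L$ be a Laplacian on $n\ge3$ nodes, and obtain $\mathcal L(t)$ by adding weight $t\ge0$ to one pair of nodes. Then $\lambda_2(\mathcal L)\le\lambda_2(\mathcal L(t))\le\lambda_3(\mathcal L)$ and $\lambda_n(\mathcal L(t))\ge2t$.*

*Proof.* The update is $t(\mathbf e_i-\mathbf e_j)(\mathbf e_i-\mathbf e_j)^T$. The first claim is rank-one interlacing. The second follows from the Rayleigh quotient of $\mathbf e_i-\mathbf e_j$. ∎

We also use two known results.

**Lemma 2** (Batson, Spielman and Srivastava [13], Theorem 1.1 applied to the complete graph). *For every $q>1$ there is a connected weighted graph on $n$ nodes with at most $\lceil q(n-1)\rceil$ links and $\lambda_n/\lambda_2\le\big((\sqrt q+1)/(\sqrt q-1)\big)^2$.*

**Lemma 3** (Delcroix-Oger et al. [14], regions of two generically translated braid arrangements). *For generic $\boldsymbol\Delta\in\mathbb R^M$, the hyperplanes $\alpha_l=\alpha_m$ and $\alpha_l+\Delta_l=\alpha_m+\Delta_m$, $l<m$, cut $\mathbb R^M$ into $P_M$ regions, where $P_M$ is defined by the series in Eq. (3).*

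## The Master Stability Function of a driven cluster

Assume (H), and consider one cluster $C$ of the controlled network, dropping the index $l$ and the primes on $\mathcal L$ and $s$. Its nodes obey

$$\dot{\mathbf x}_i=\mathbf f(\mathbf x_i)-d\sum_{j\in C}(\mathcal L+sI)_{ij}\mathbf h(\mathbf x_j)+ds\,\mathbf g(t).$$

The input $\mathbf g=s^{-1}\sum_{k\notin C}a'_{ik}\mathbf h(\mathbf x_k)$ is the same for all $i\in C$, and $|\mathbf g|\le h_{\max}$.

Put $\boldsymbol\xi_k=\sum_{i\in C}v_{ki}\mathbf x_i$ and $\boldsymbol\xi=(\boldsymbol\xi_2,\dots,\boldsymbol\xi_n)$, so that $|\boldsymbol\xi|=\delta$. Put also $\mu_k=d(\lambda_k(\mathcal L)+s)$. The input cancels exactly from the equation for $\boldsymbol\xi_k$. Taylor expansion about the mean gives

$$\begin{aligned}\dot{\bar{\mathbf x}}&=\mathbf f(\bar{\mathbf x})+\mathbf p, & |\mathbf p|&\le c_1(|\boldsymbol\xi|^2+ds),\\ \dot{\boldsymbol\xi}_k&=[D\mathbf f(\bar{\mathbf x})-\mu_kD\mathbf h(\bar{\mathbf x})]\boldsymbol\xi_k+\boldsymbol\rho_k, & |\boldsymbol\rho_k|&\le c_1|\boldsymbol\xi|^2.\end{aligned}\tag{11}$$

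These bounds hold for $\bar{\mathbf x}\in X$, $|\boldsymbol\xi|\le1$ and $\mu_k\le\mu_{\max}$. The constant $c_1$, like those below, depends on the network only through $n$, $\mu_{\max}$ and $h_{\max}$, which we regard as fixed.

**Lemma 4.** *If $C$ is locked, then all $\mu_k\in\mathcal U$.*

*Proof.* Start the outside nodes at $\mathbf x\in\mathcal A$, and each node $i\in C$ at $\mathbf x+\tau v_{ki}\boldsymbol\zeta$. For $\tau=0$ all nodes follow the isolated orbit. Hence $\partial_\tau\boldsymbol\xi_k(t)|_{\tau=0}=\Phi_{\mu_k}(t,\mathbf x)\boldsymbol\zeta$. Divide Eq. (7) by $\tau$ and let $\tau\downarrow0$. This gives $\|\Phi_{\mu_k}(t,\mathbf x)\|\le Ke^{-\gamma t}$ for all $\mathbf x\in\mathcal A$. ∎

The next two lemmas use three classical tools: stability under persistent perturbations, Chetaev's quadratic form, and Ważewski's retraction argument [15, 16].

**Lemma 5.** *The set $\mathcal U$ is open. For each compact $\mathcal U_0\subset\mathcal U$ there is $\sigma>0$ such that $C$ is locked whenever $ds\le\sigma$ and all $\mu_k\in\mathcal U_0$.*

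*Proof.* If $\nu\in\mathcal U$, then $\max_{\mathbf x}\|\Phi_\nu(T_\nu,\mathbf x)\|<1/2$ for some $T_\nu>0$. This inequality persists in a neighborhood of $\nu$. Since $\mathcal A$ is invariant, iterating it gives uniform exponential decay in that neighborhood. So $\mathcal U$ is open, and a finite cover gives one time $T$ with $\|\Phi_\nu(T,\mathbf x)\|\le1/4$ on $\mathcal U_0\times\mathcal A$.

Suppose that $\operatorname{dist}(\bar{\mathbf x}(t_0),\mathcal A)$, $|\boldsymbol\xi(t_0)|$ and $ds$ are at most a small number $r$. By Gronwall's inequality, on $[t_0,t_0+T]$ we have $|\boldsymbol\xi|=O(r)$, and $\bar{\mathbf x}$ stays within $O(r)$ of an isolated orbit in $\mathcal A$. Thus $\boldsymbol\xi$ satisfies the equations (6), with $\nu=\mu_k$, up to an error $O(r)|\boldsymbol\xi|$. We can therefore fix $r$ and $K_1$ so that

$$|\boldsymbol\xi(t)|\le K_1|\boldsymbol\xi(t_0)|\ \text{ on }[t_0,t_0+T],\qquad |\boldsymbol\xi(t_0+T)|\le\tfrac12|\boldsymbol\xi(t_0)|.\tag{12}$$

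Asymptotic stability of a compact set is uniform. Hence there are $r_1<r/2$ and $T_1$ such that isolated orbits starting within $r_1$ of $\mathcal A$ stay within $r/2$ of it, and are within $r_1/2$ of it at time $T_1$. Choose $p_0>0$ so that a forcing $|\mathbf p|\le p_0$ displaces these orbits by less than $r_1/2$ during a time $T_1$. By iteration, a mean that starts within $r_1$ of $\mathcal A$ stays within $r$ of it as long as $|\mathbf p|\le p_0$.

Now take $c\le r_1$ and $\sigma\le r$ with $c_1(K_1^2c^2+\sigma)\le p_0$, and start as in Eq. (7). On each successive interval $[jT,(j+1)T]$, Eq. (12) halves the error and keeps $|\mathbf p|\le p_0$. The latter bound keeps the mean within $r$ of $\mathcal A$, so Eq. (12) applies again. By induction, Eq. (7) holds with $K=2K_1$ and $\gamma=(\ln2)/T$. ∎

**Lemma 6.** *For each compact $\mathcal V_0\subset\mathcal V$ and each $r_0>0$ there are $\sigma,\eta>0$ such that conclusion (b) of Theorem 4 holds for $C$ whenever $ds\le\sigma$ and some $\mu_k\in\mathcal V_0$.*

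*Proof.* Since $\mathcal U\cap\mathcal V=\emptyset$, Lemma 4 shows that $C$ is not locked. The vectors $\boldsymbol\mu\in[0,\mu_{\max}]^{n-1}$ with an entry in $\mathcal V_0$ form a compact set. It therefore suffices to find $\sigma,\eta$ that work near one such vector $\boldsymbol\mu^0$. Let $\Gamma(\theta)$ be a hyperbolic periodic orbit, parametrized by time, that gives a positive exponent for that entry. For an equilibrium, omit $\theta$ in what follows.

*The mean.* Floquet theory gives a real periodic matrix $E(\theta)$, possibly of doubled period, whose columns span the unstable and stable subspaces of $\Gamma$. It satisfies $E'=D\mathbf f(\Gamma)E-EG$ with $G=\operatorname{diag}(G_u,G_s)$ constant. We choose bases in which $\mathbf u^TG_u\mathbf u\ge a|\mathbf u|^2$ and $\mathbf v^TG_s\mathbf v\le-a|\mathbf v|^2$ for some $a>0$. Write $\bar{\mathbf x}=\Gamma(\theta)+E(\theta)\mathbf w$, with $\theta\in\mathbb R$ and $\mathbf w=(\mathbf u,\mathbf v)$. Equation (11) becomes

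$$(\Gamma'+E'\mathbf w)(\dot\theta-1)+E(\dot{\mathbf w}-G\mathbf w)=\mathbf p+O(|\mathbf w|^2).$$

Consider the box $|\mathbf u|,|\mathbf v|\le r$, with $r$ so small that the box lies in the interior of $X$ and within $r_0$ of $\Gamma$. Choose $\eta\le r$ and $\sigma$ with $c_1(\eta^2+\sigma)\le r^2$. The matrix $[\Gamma',E]$ is invertible. So, in the box and while $\delta\le\eta$,

$$\dot\theta=1+O(r^2),\qquad\dot{\mathbf w}=G\mathbf w+O(r^2).$$

For small $r$, it follows that $|\mathbf u|$ has positive derivative on $|\mathbf u|=r$, and $|\mathbf v|$ has negative derivative on $|\mathbf v|=r$.

*The error.* Along $\Gamma$ and at $\boldsymbol\mu^0$, a real Floquet transformation $\boldsymbol\xi=Z(\theta)\mathbf y$ reduces the linear equations for all transverse modes to $\dot{\mathbf y}=F\mathbf y$. The constant matrix $F$ has an eigenvalue with positive real part. Choose $\gamma>0$ below that real part and different from the real parts of all eigenvalues.

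Take the difference of Lyapunov forms on the unstable and stable subspaces of $F-\gamma I$, and rescale it. This gives a symmetric $Q$ and a vector $\mathbf y_0$ with

$$(F-\gamma I)^TQ+Q(F-\gamma I)\succeq I,\qquad \mathbf y_0^TQ\mathbf y_0>0.$$

In the box, with $\delta\le\eta$ and $|\boldsymbol\mu-\boldsymbol\mu^0|\le r$, the nonlinear equation reads $\dot{\mathbf y}=F\mathbf y+O(r)|\mathbf y|$. For small $r$, therefore,

$$\frac{\mathrm d}{\mathrm dt}\,\mathbf y^TQ\mathbf y\ge2\gamma\,\mathbf y^TQ\mathbf y.\tag{13}$$

*Escape.* Fix the initial state of the other nodes and an arbitrarily small $\tau>0$. Start the cluster at $\theta=0$, $\mathbf v=0$, $\mathbf y=\tau\mathbf y_0$, with $\mathbf u=\mathbf u_0$ anywhere in the ball $|\mathbf u_0|\le r$. Suppose that for every $\mathbf u_0$ the error stays below $\eta$ forever.

By Eq. (13) the error grows exponentially while the mean is in the box, so each mean must leave the box. It can do so only through $|\mathbf u|=r$, which it crosses transversally. The value of $\mathbf u$ at the first crossing is thus a continuous function of $\mathbf u_0$, equal to $\mathbf u_0$ when $|\mathbf u_0|=r$. This function retracts a ball onto its boundary, which is impossible. Hence the error reaches $\eta$ for some $\mathbf u_0$.

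If $\Gamma$ is attracting, there is no $\mathbf u$, and the mean cannot leave the box while $\delta\le\eta$. Equation (13) then forces the error to reach $\eta$ for every initial mean in the box. This also proves the statement about limit cycles. ∎

## Controlling the network

### A. Building the blocks

Partition the nodes into the clusters and the bulk singletons. Between any two distinct cells, replace all weights by the largest of them, and leave the weights inside clusters unchanged. The resulting matrix $\hat A\ge A$ is connected, and each cluster carries a spectral block in it, with some external strength $\hat s_l$. If the blocks already exist, then $\hat A=A$. Creating blocks by adding links is known [5, 6], and we only need this explicit form.

Equation (1) depends on $d$ and $A'$ only through their product. Suppose that an admissible design satisfies $A'\ge\varepsilon\hat A$ for some $\varepsilon>0$. Then $W=A'/\varepsilon-A$ is additive, and its dynamics at coupling $\varepsilon d$ is exactly that of $A'$ at coupling $d$. This proves the claims about additive controllers in Theorems 2, 4 and 5, since the designs used for them satisfy this inequality.

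### B. Control from outside the clusters

*Proof of Theorem 1.* Without internal changes, $\beta_l=\alpha_l+\Delta_l$. By Eq. (2), $\mathcal I$ is the decreasing order of the $\alpha_l$, and $\mathcal D$ is that of the $\alpha_l+\Delta_l$. Distinct attained pairs thus correspond to distinct regions of the arrangement in Lemma 3. A pair is defined by strict inequalities, so its region stays nonempty under small changes of $\boldsymbol\Delta$. The generic count $P_M$ is therefore an upper bound for all $\boldsymbol\Delta$.

Conversely, join every node of $C_l$ to one bulk node with added weight $w_l\ge0$. This preserves all blocks and raises $\alpha_l$ and $\beta_l$ by $w_l$, without affecting the transverse eigenvalues of other clusters. Each region is invariant under a common shift of all the $\alpha_l$. A large shift gives a point of the region with all $w_l\ge0$ and all $\beta_l/\alpha_l<R$. So every region is attained, with nonempty windows.

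Finally, $\frac1{k+1}\binom{2k}k\le4^{k-1}$. Hence $P_M/M!\le[z^M](1-4z)^{-1/4}\le4^{M-1}$. ∎

### C. Placing the windows and ordering the events

*Proof of Theorem 2.* (i) We have $d_l^+/d_l^-=R\alpha_l/\beta_l$. Since $\alpha_l\le\beta_l$, with equality for $N_l=2$, Eq. (4) is necessary.

Given windows that obey it, set $\alpha_l=\nu_1^*/d_l^-$ and $\beta_l=\nu_2^*/d_l^+\ge\alpha_l$. We use the following *two-level design*, whose internal part is a simple case of a prescribed Laplacian spectrum [8].

- Each pair of nodes not contained in a cluster has weight $\varepsilon\hat a_{ij}$.
- Each pair inside $C_l$ has weight $(\alpha_l-\varepsilon\hat s_l)/N_l$.
- One pair $\{i,j\}$ inside $C_l$ has the extra weight $(\beta_l-\alpha_l)/2$.

For small $\varepsilon>0$ we have $A'\ge\varepsilon\hat A$, and the design is admissible. The transverse eigenvalue is $\beta_l$ on $\mathbf e_i-\mathbf e_j$, and it is $\alpha_l$ on the other $N_l-2$ transverse directions. The windows are thus exactly the prescribed ones.

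(ii) The window of a two-node cluster has the largest possible ratio $R$, so it cannot lie strictly inside another. For the converse we use the idea behind the equivalence of proper and unit interval graphs [17].

Represent the schedule by real intervals $(\tau_l^-,\tau_l^+)$ with distinct endpoints. Call an interval maximal if no other contains it. The maximal intervals have their left and right endpoints in the same order. Let $\chi$ be the increasing bijection of $\mathbb R$ that interpolates $\chi(\tau_l^-)=\tau_l^+$ linearly between the left endpoints of the maximal intervals, with slope one beyond them.

The difference $\chi(x)-x$ is bounded below by a positive constant. Hence the intervals $[\chi^k(0),\chi^{k+1}(0))$, $k\in\mathbb Z$, tile $\mathbb R$. Let $\psi$ map $[0,\chi(0)]$ linearly onto $[0,1]$ with $\psi(0)=0$, and extend it by $\psi(\chi(x))=\psi(x)+1$. Then $\psi$ is strictly increasing, so the thresholds $d_l^\pm=R^{\psi(\tau_l^\pm)}$ follow the schedule. Maximal windows have ratio $R$, and the others have a smaller ratio. The windows of two-node clusters are maximal by hypothesis, so (i) applies. ∎

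*Proof of Theorem 3.* Number the clusters so that $C_1$ enters first, and represent the schedule by intervals $(\tau_l^-,\tau_l^+)$. Move $\tau_1^-$ to the left until the first interval is strictly the longest, then rescale the line so that its length is one. Put $\alpha_l^0=\nu_1^*R^{-\tau_l^-}$ and $\beta_l^0=\nu_2^*R^{-\tau_l^+}$. Then $\alpha_1^0=\beta_1^0$, and $\alpha_l^0<\beta_l^0$ for $l>1$. We aim for

$$(\alpha_1,\beta_1)=(\kappa\alpha_1^0,\ \kappa\alpha_1^0+\Delta_1),\qquad(\alpha_l,\beta_l)=(\kappa\alpha_l^0,\ \kappa\beta_l^0)\quad(l>1).$$

As $\kappa\to\infty$, the corresponding thresholds multiplied by $\kappa$ tend to $R^{\tau_l^\pm}$. They therefore follow the schedule for large $\kappa$.

Leave the inside of $C_1$ unchanged. For $l>1$, add weight $t_l$ to one pair in $C_l$. By Lemma 1, the width varies continuously from $\Delta_l$ to infinity as $t_l$ grows. For large $\kappa$ we can thus make it equal to $\kappa(\beta_l^0-\alpha_l^0)$.

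Next, for every $l$, join each node of $C_l$ to a fixed bulk node with added weight

$$w_l=\kappa\alpha_l^0-\lambda_2(\mathcal L'_l)-s_l\ \ge\ \kappa\alpha_l^0-\lambda_3(\mathcal L_l)-s_l.$$

This weight is positive for large $\kappa$, and the targets are met with at most $M-1$ internal links.

For the lower bound, renumber so that $\Delta_1\le\dots\le\Delta_M$, and prescribe

$$d_M^-<\dots<d_1^-<d_1^+<\dots<d_M^+.$$

Then $\alpha_l$ must increase strictly with $l$, and $\beta_l$ must decrease strictly. The controlled widths $\beta_l-\alpha_l$ thus decrease strictly. At most one cluster can keep its original width, so at least $M-1$ clusters need an internal change. ∎

### D. Enforcing the schedule in the nonlinear network

*Proof of Theorem 4.* Set $\alpha_l=\nu_1^*/d_l^-$ and $\beta_l=\nu_2^*/d_l^+$. On each $C_l$ choose a weighted graph whose Laplacian has $\lambda_2=\alpha_l$ and $\lambda_{N_l}=\beta_l$. The two-level design with $\varepsilon=0$ provides one. Let $B$ be the adjacency matrix of the union of these graphs, and take

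$$A'=\varepsilon\hat A+B,\qquad0<\varepsilon\le1.$$

This design is admissible. For $d\in J$ the products $da'_{ij}$ are bounded independently of $\varepsilon$, so $h_{\max}$ and $\mu_{\max}$ can be fixed. For the cluster $C_l$ we have $ds=O(\varepsilon)$. By Weyl's inequality, $\mu_2=d\alpha_l+O(\varepsilon)$ and $\mu_{N_l}=d\beta_l+O(\varepsilon)$.

The set $J$ splits into three compact parts, lying inside, below and above the window of $C_l$. For all small $\varepsilon$:

- Inside the window, every $\mu_k$ lies in a fixed compact subset of $(\nu_1^*,\nu_2^*)$.
- Below it, $\mu_2$ lies in a fixed compact subset of $(0,\nu_1^*)$.
- Above it, $\mu_{N_l}$ lies in a fixed compact subset of $(\nu_2^*,\infty)$.

For small $\varepsilon$, Lemma 5 gives (a) in the first case, and Lemma 6 gives (b) in the other two. There are finitely many clusters, so one $\varepsilon$ and one $\eta$ serve for all. ∎

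*The sparse version.* Let $q$ satisfy Eq. (8). Then the number $R_q=\big((\sqrt q+1)/(\sqrt q-1)\big)^2$ is less than $R$. Place all $2M$ thresholds, in the prescribed order, inside the interval $(1,R/R_q)$. This gives $\beta_l/\alpha_l>R_q$.

On $C_l$ take the graph of Lemma 2. By Lemma 1 and continuity, increasing the weight of one of its links brings $\lambda_{N_l}/\lambda_2$ to exactly $\beta_l/\alpha_l$. Rescale the graph so that $\lambda_2=\alpha_l$, and use it in $B$. The additive controller $(\hat A-A)+B/\varepsilon$ then has the stated number of links.

*Proof of Theorem 5.* For $0<\alpha<\beta$, define the open set

$$S(\alpha,\beta)=\{d>0:\ d\alpha\in\mathcal U\ \text{and}\ d\beta\in\mathcal U\}.$$

If $\alpha,\beta\in\mathcal U$, this set contains $1$ and lies in $(\inf\mathcal U/\alpha,\ \sup\mathcal U/\beta)$. Its logarithmic length $\ln(\sup S/\inf S)$ is therefore positive, and it tends to zero as $\alpha\to\inf\mathcal U$ and $\beta\to\sup\mathcal U$. Among the lengths so obtained we can thus pick $t_1,\dots,t_{2M}$ with $t_{k+1}>2t_k$, starting from the largest. Multiplying $\alpha$ and $\beta$ by a common factor translates $\ln S$ without changing its length.

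Suppose that $C_l$ is to enter at position $i$ of the schedule and to exit at position $j>i$. Choose $(\alpha_l,\beta_l)$ with length $t_j$, scaled so that

$$\ln\inf S(\alpha_l,\beta_l)=t_i,\qquad\ln\sup S(\alpha_l,\beta_l)=t_i+t_j.$$

The $k$-th event then lies in $[t_k,2t_k)$ on the logarithmic scale, so these endpoints follow the schedule.

Apply the two-level design. Since $N_l\ge3$, the transverse eigenvalues of $C_l$ are exactly $\alpha_l$ and $\beta_l$, for every small $\varepsilon$. Lemma 4 gives $S_l\subseteq S(\alpha_l,\beta_l)$. Lemma 5 shows that any fixed point of $S(\alpha_l,\beta_l)$ belongs to $S_l$ once $\varepsilon$ is small. Hence $\inf S_l$ and $\sup S_l$ converge to the chosen endpoints as $\varepsilon\to0$. For small $\varepsilon$ they have the same strict order. ∎

### E. The two examples

*Stuart–Landau units.* Let $\mathcal A$ be the unit circle, which is a hyperbolic limit cycle. In the rotating frame, Eq. (6) has the constant matrix

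$$\begin{pmatrix}\nu-2&b\nu\\-b\nu&\nu\end{pmatrix},$$

with trace $2(\nu-1)$ and determinant $\nu[(1+b^2)\nu-2]$. It is stable exactly for $2/(1+b^2)<\nu<1$. For every $\nu>0$ outside the closure of that interval it has an eigenvalue with positive real part. The units are thus strictly of type III.

In the network, the upper right derivative of $\varrho=\max_i|z_i|$ is at most $(1+2dk\sqrt{1+b^2})\varrho-\varrho^3$, where $k$ is the largest node strength. This proves (H).

For the failure of Eq. (2), let the network consist of two clusters of $n$ nodes. Give every pair across them the weight $s/n$, with $s>\lambda_n(\mathcal L_l)$ for $l=1,2$. Substitution shows that $z_i=\pm ae^{i\Omega t}$, with one sign for each cluster, is a solution when $a^2=1+2ds$ and $\Omega=\omega-2bds$.

Write $z_i=(\pm a+\zeta_i)e^{i\Omega t}$ and linearize. The mode with Laplacian eigenvalue $\lambda$ obeys

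$$\dot\zeta=-a^2(\zeta+\bar\zeta)+m(-1+ib)\zeta,\qquad m=d(2s-\lambda).$$

Its trace is $-2(a^2+m)$ and its determinant is $m[2a^2+(1+b^2)m]$. The Laplacian eigenvalues are $0$, $2s$, and the transverse ones, which are less than $2s$. All modes with $\lambda<2s$ are stable. The simple eigenvalue $2s$ gives the exponent $-2a^2$ and the neutral phase direction. The orbit is therefore exponentially orbitally stable for every $d>0$.

*Lorenz units.* Let $V=y^2+(z-28)^2$. The coupling enters only the equation for $x$. At every node, whatever the network,

$$\dot V=-2V-2z^2+2\cdot28^2\le-2(V-28^2).$$

So $y$ and $z$ are bounded independently of the coupling. Each $x_i$ then obeys a stable linear equation with bounded forcing. This proves (H). It also shows that the isolated unit has a compact global attractor $\mathcal A$, on which $V\le28^2$.

For a solution of Eq. (6), put $u=28|\zeta_1|$ and $v=(\zeta_2^2+\zeta_3^2)^{1/2}$. The terms containing $x$ cancel, and the Cauchy–Schwarz inequality with $V\le28^2$ gives

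$$\begin{aligned}\frac12\frac{\mathrm d}{\mathrm dt}\Big(\frac{u^2}{10}+v^2\Big)&=-u^2+\frac{28^2}{10}(10-\nu)\zeta_1\zeta_2+\zeta_1\big[(28-z)\zeta_2+y\zeta_3\big]-\zeta_2^2-2\zeta_3^2\\&\le-u^2+\Big(1+\frac{14}{5}|\nu-10|\Big)uv-v^2.\end{aligned}$$

The last form is negative definite for $|\nu-10|<5/14$. This proves the first inclusion in Eq. (10).

The equilibria $(0,0,0)$ and $(\pm\sqrt{54},\pm\sqrt{54},27)$ belong to $\mathcal A$. The determinant of $D\mathbf f-\nu D\mathbf h$ is $540-56\nu$ at the origin and $52\nu-1080$ at the other two. A real $3\times3$ matrix with positive determinant has a positive eigenvalue. Hence $\Lambda(\nu)>0$ for $\nu<135/14$ and for $\nu>270/13$, which proves the second inclusion.
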